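\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,mathtools,fullpage}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\wh{\widehat}
\def\wt{\widetilde}
\def\oJ{\overline{J}}
\def\uJ{\underline{J}}
\def\mle{\wh T_{\rm mle}}
\def\Tm{T_{\min}}
\def\supp{{\rm supp}}
\def\T{\top}

\begin{document}

\title{A short volume argument for the sharp $\ell_1$ rate of likelihood estimation of topic distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} This paper concerns maximum likelihood estimation of the weights of a mixture of $K$ discrete distributions from $N$ observations, as it arises in topic models. Bing, Bunea, Strimas-Mackey and Wegkamp proved that the MLE has $\ell_1$ error of order $\kappa^{-1}\sqrt{K/N}$, where $\kappa$ is a restricted condition number of the word-topic matrix, once $N$ exceeds a threshold that grows with the inverse cube of the smallest non-zero weight. We give a one-page proof that uses only concavity of the log-likelihood, elementary inequalities and a change of variables in the simplex. It needs no pilot estimate, Hessian, covering argument or Bernstein inequality. It also proves more: the threshold on $N$ disappears, the constant is explicit, and the bound holds at every confidence level. As consequences, we recover their theorems on the sparsity of the MLE and on the fast rate for an estimated word-topic matrix, both under weaker conditions.

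\section{Introduction}

We consider a document of $N$ words drawn independently from a distribution $\Pi_*$ on a dictionary of size $p$. In a topic model, $\Pi_*$ is a mixture of $K$ topics, so the vector $X$ of word frequencies satisfies
\begin{equation}\label{model}
NX\sim \text{Multinomial}_p(N;\Pi_*),\qquad \Pi_*=AT_*.
\end{equation}
Each column of the $p\times K$ word-topic matrix $A$ lies in the probability simplex $\Delta_p$, and the target is the topic distribution $T_*\in\Delta_K$. Both $T_*$ and $\Pi_*$ may have zero entries, and $p$ and $K$ may grow with $N$.

\citet{BBSW}, henceforth BBSW, developed a finite sample theory for the MLE of $T_*$ in this setting. We address two problems.
\begin{enumerate}
\item The main one is to find a simple proof of their sharp $\ell_1$ rate for known $A$ (their Theorem~2). This is done in Theorem \ref{thm_main}, whose entire proof is Appendix \ref{app_main}.
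\item The second is to deduce from it the sparsity of the MLE and its sparse rate (their Theorem~5 and Corollary~6(b)), and the fast rate for unknown $A$ (their Theorem~9).
\end{enumerate}
The argument does not use their preliminary bound (their Theorem 1). Since that bound can be the smaller one for sparse $T_*$, we prove it as well. We do not revisit their Theorems 7, 8 and 10, or their application to Wasserstein distances.

\subsection{A finite sample analysis of the MLE by a volume argument}

\subsubsection*{Existing rates}
\citet{arora2016} analyzed the MLE restricted to a known support on which $T_*$ is nearly uniform. BBSW removed both restrictions. Their proof first derives a pilot bound from the KKT conditions and Bernstein's inequality. The pilot bound shows that $(A\mle)_j$ is comparable to $\Pi_{*j}$ for every word of positive probability. The proof then controls the empirical Hessian by the matrix Bernstein inequality, and the whitened score by a net argument. The lower bound on $N$ in their theorem pays for the word-by-word comparison and for the Hessian.

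General theories give related results with heavier tools. \citet{vdG} bounds the Hellinger error of the MLE over convex classes through bracketing entropy. The $\rho$-estimators of \citet{BB} include the MLE on convex models, but their bound for mixtures carries a logarithmic factor. \citet{CLMQZ} recently removed that factor, for arbitrary components, by a sharp bound on the local Hellinger entropy and a Birg\'e--Le Cam tournament in place of the MLE. \citet{PZ} obtain a rate free of logarithms for empirical risk minimization with a class of bounded exp-concave losses, by peeling and chaining. The log-likelihood ratio in (\ref{model}) is not bounded.

\subsubsection*{The new proof}
A point of high likelihood cannot be isolated, because concavity passes its likelihood on to a set of large volume. Our proof turns this into three steps.
\begin{itemize}
\item At each fixed point of $\Delta_K$, two direct moment calculations bound the likelihood ratio from above and from below in terms of the Hellinger distance.
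\item For $T,V\in\Delta_K$, concavity bounds the likelihood at $U=T/2+V/4+T_*/4$ from below. If $T$ is far from $T_*$ and has high likelihood, then one of the two fixed-point bounds is badly violated, the first at $U$ or the second at the midpoint of $V$ and $T_*$.
\item We integrate over $V$. The map $V\mapsto U$ has Jacobian $4^{-(K-1)}$, and this factor is the whole cost of uniformity in $T$. Both sides contain the same integral, which cancels without being evaluated. This is why no logarithm appears.
\end{itemize}

The ingredients have separate precedents. Shrinking the simplex towards an optimal point is the device of \citet{BK} for the universal portfolios of \citet{Cover}, where it gives regret of order $K\log N$. The bound on the square root of the likelihood ratio is classical; see \citet{WS}. Averaging with the true density goes back to \citet{BM} and \citet{vdG}. Weights concentrated near the truth are used to remove logarithms in the PAC-Bayesian analyses of \citet{Zhang} and \citet{AC}, and exponential moments of the supremum of a likelihood process are studied by \citet{GS}. Our contribution is the way these are combined. We are not aware of an earlier statement of Theorem \ref{thm_main}.

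\medskip
Section \ref{sec_known} states the results for known $A$, and Section \ref{sec_unknown} treats unknown $A$. All proofs are in the Appendix.

\subsubsection*{Notation}
We write $[d]=\{1,\ldots,d\}$ and $a\vee b=\max\{a,b\}$. For a matrix $M$, the submatrices with rows in $I$ and with columns in $S$ are $M_I$ and $M_{\cdot S}$, and $\|M\|_{1,\infty}=\max_k\|M_{\cdot k}\|_1$. The symbol $\lesssim$ hides a constant factor. Results of BBSW are numbered as in the arXiv version of their paper.

\section{Estimation of topic distributions}

Let $S_*=\supp(T_*)$, $s=|S_*|$ and $\Tm=\min_{k\in S_*}T_{*k}$. Set $J=\{j:X_j>0\}$ and $\oJ=\{j:\Pi_{*j}>0\}$, so that $J\subseteq\oJ$ almost surely. The normalized log-likelihood
\[
L(T)=\sum_{j\in J}X_j\log (AT)_j\in[-\infty,0]
\]
is concave on $\Delta_K$, and $\mle$ denotes any of its maximizers. For a matrix $M$ with $K$ columns, define the restricted condition number
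\[
\kappa(M,s)=\min_{|S|\le s}\ \min_{v\ne 0:\ \|v_{S^c}\|_1\le\|v_S\|_1}\frac{\|Mv\|_1}{\|v\|_1}.
\]
We abbreviate $\kappa=\kappa(A,s)$ and assume $\kappa>0$ whenever we divide by it. Deleting rows decreases $\|Av\|_1$, so $\kappa(A_I,s)\le\kappa\le1$ for every $I\subseteq[p]$. For $T\in\Delta_K$, the vector $v=T-T_*$ sums to zero and is non-negative outside $S_*$. Hence $\|v_{S_*^c}\|_1=-\sum_{k\in S_*}v_k\le\|v_{S_*}\|_1$, and
\begin{equation}\label{cone}
\kappa\|T-T_*\|_1\le\|A(T-T_*)\|_1\qquad\text{for all }T\in\Delta_K.
\end{equation}
Our rates are expressed through
\[
r_d(t)=\sqrt{\frac{135\{(d-1)\log 4+t\}}{N}}.
\]
The following quantities of BBSW enter only the comparisons and the secondary results:
\[
\rho=\max_{j\in\oJ,\,k\in[K]}\frac{A_{jk}}{\Pi_{*j}},\qquad
\rho_c=\max_{j\in\oJ,\,k\notin S_*}\frac{A_{jk}}{\Pi_{*j}},\qquad
\xi=\max_{j\in\oJ,\,k\notin S_*}\frac{A_{jk}}{\sum_{a\in S_*}A_{ja}},
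\]
with $\rho_c=\xi=0$ if $s=K$, and
\[
\uJ=\{j:\Pi_{*j}>2\varepsilon_j\},\qquad \varepsilon_j=2\sqrt{\frac{\Pi_{*j}\log p}{N}}+\frac{4\log p}{3N}.
\]
Since $\Tm\sum_{a\in S_*}A_{ja}\le\Pi_{*j}\le\max_kA_{jk}$, we have $\rho_c\le\xi/\Tm$ and $1\le\rho\le(1\vee\xi)/\Tm$.

\subsection{The case of known $A$}\label{sec_known}

\subsubsection{The sharp rate of $\|\mle-T_*\|_1$}

The main theorem holds for every $A$, $T_*$ and $N$.

\begin{thm}\label{thm_main}
For any $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{uniform}
\|A(T-T_*)\|_1^2\le 27\{L(T_*)-L(T)\}+r_K^2(t)\qquad\text{for all }T\in\Delta_K.
\end{equation}
On this event, $\|\mle-T_*\|_1\le \kappa^{-1}r_K(t)$. In particular,
\begin{equation}\label{rate}
\PP\left\{\|\mle-T_*\|_1\le\frac{18}{\kappa}\sqrt{\frac KN}\right\}\ge1-e^{-K}.
\end{equation}
\end{thm}

\begin{remark}[Comparison with BBSW]
Their Theorem 2 asserts that $\|\mle-T_*\|_1\lesssim\kappa^{-1}(A_{\oJ},s)\sqrt{K/N}$ with probability $1-2p^{-1}-4K^{-1}-2e^{-K}$, provided that
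\[
N\ge C\max\left\{\frac{(1\vee\xi^3)\log K}{\kappa^4(A_{\uJ},s)\Tm^3},\ \frac{(1\vee\xi)(1+\xi\sqrt{K-s})\log K}{\kappa^2(A_{\oJ},K)\Tm^2}\right\}.
\]
As $\kappa\ge\kappa(A_{\oJ},s)$, display (\ref{rate}) implies this statement and its dense case, their Corollary 3. It does so with higher probability and without the condition on $N$, which requires at least $N\ge Cs^3\log K$. Theorem \ref{thm_main} also gives $\|A\mle-\Pi_*\|_1\le r_K(t)$ when $\kappa=0$.
\end{remark}

\subsubsection{Sparsity of the MLE and the rate $\sqrt{s/N}$}

For $s<K$, let $\mathcal E_{\supp}$ be the event that every maximizer of $L$ over $\Delta_K$ is supported in $S_*$, and let
\[
\gamma=\min_{k\notin S_*}\sum_{j\notin\oJ}A_{jk}.
\]

\begin{thm}\label{thm_sparse}
Let $1\le s<K$.
\begin{enumerate}
\item[(a)] For any $t>0$, $\PP\left(\mathcal E_{\supp}\cap\{\|\mle-T_*\|_1>\kappa^{-1}r_s(t)\}\right)\le e^{-t}$.
\item[(b)] We have $\PP(\mathcal E_{\supp})\ge1-Ke^{-u}$ for any $u>0$ such that
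\begin{equation}\label{incoh}
\frac{\rho_c}{\kappa}\,r_s(u)+\sqrt{\frac{2\rho_cu}{N}}+\frac{\rho_cu}{3N}<\gamma.
\end{equation}
\end{enumerate}
\end{thm}

\begin{remark}[The incoherence condition]
Theorem 5 of BBSW assumes a lower bound on $N$ and, for a small constant $c$,
\begin{equation}\label{incoh_old}
\left(\kappa^{-1}(A_{\uJ},s)\sqrt{\frac{\xi s}{\Tm}}+1\right)\sqrt{\frac{\xi\log K}{\Tm N}}\le c\gamma.
\end{equation}
This forces $\gamma>0$, since $\gamma=0$ would give $\xi=0$ and hence $\gamma=1$. Take $u=2\log K$, so that $r_s(u)\le17\sqrt{s\log(K)/N}$. By $\rho_c\le\xi/\Tm$ and (\ref{incoh_old}), the left side of (\ref{incoh}) is at most $17c\gamma+c^2\gamma^2$, which is less than $\gamma$ for $c\le1/20$. Thus (\ref{incoh_old}) alone gives $\PP(\mathcal E_{\supp})\ge1-K^{-1}$, which implies their theorem. Part (a) then gives the rate $\kappa^{-1}\sqrt{s/N}$ of their Corollary 6(b).
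\end{remark}

\subsubsection{A bound with logarithmic dependence on $K$}

For completeness we record Theorem 1 of BBSW. Its proof is a condensed form of theirs, and no other result here depends on it.

\begin{prop}\label{prop_slow}
Suppose $\kappa(A_{\uJ},s)>0$. For any $\epsilon\in(0,1)$, with probability at least $1-p^{-1}-2\epsilon$,
\[
\|\mle-T_*\|_1\le\frac{2}{\kappa^2(A_{\uJ},s)}\left\{\sqrt{\frac{2\rho\log(K/\epsilon)}{N}}+\frac{\rho\log(K/\epsilon)}{3N}\right\}.
\]
\end{prop}

\subsection{The case of unknown $A$}\label{sec_unknown}

Let $\wh A$ be a $p\times K$ matrix with columns in $\Delta_p$, which may depend on $X$. Let $\wh T$ maximize $\sum_{j\in J}X_j\log(\wh AT)_j$ over $\Delta_K$. Because (\ref{uniform}) is uniform in $T$, we need only show that a point on the segment from $T_*$ to $\wh T$ nearly attains the likelihood $L(T_*)$.

\begin{thm}\label{thm_unknown}
Suppose that, with probability at least $1-\alpha$, some permutation matrix $P$ satisfies
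\begin{equation}\label{close}
|\wh A_{jk}-(AP)_{jk}|\le\Pi_{*j}/2\qquad\text{for all }j\in\oJ,\ k\in[K].
\end{equation}
Then for any $t>0$, with probability at least $1-e^{-t}-p^{-1}-\alpha$,
\[
\|\wh T-P^\T T_*\|_1\le\frac{2r_K(t)}{\kappa}+\frac{432\rho}{\kappa^2}\left\{2\|\wh A_{\oJ}-(AP)_{\oJ}\|_{1,\infty}+\frac{|\oJ\setminus\uJ|\log p}{N}\right\}.
\]
\end{thm}

\begin{remark}[Comparison with BBSW]
The hypotheses of their Theorem 9 include (\ref{close}), a constant bound on $|\oJ\setminus\uJ|$, and $N\ge C(1\vee\xi^3)\log(p)/\{\kappa^4(A_{\uJ},s)\Tm^3\}$ for a large $C$. The last condition gives $N\ge\rho^2\log(p)/\kappa^2$, and hence $\rho\log(p)/(\kappa^2N)\le\kappa^{-1}\sqrt{\log(p)/N}$. With $t=\log p$, Theorem \ref{thm_unknown} therefore yields
\[
\|\wh T-P^\T T_*\|_1\lesssim\frac1\kappa\sqrt{\frac{K+\log p}{N}}+\frac{\rho}{\kappa^2}\|\wh A_{\oJ}-(AP)_{\oJ}\|_{1,\infty}
\]
with probability at least $1-2p^{-1}-\alpha$. This implies their bound, which has $K\log p$ in place of $K+\log p$ and $\kappa(A_{\oJ},s)$ in place of $\kappa$. Their further requirement that $\|\wh A_{\uJ}-(AP)_{\uJ}\|_{1,\infty}$ be small is not needed.
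\end{remark}

\appendix

\section{Proofs for Section \ref{sec_known}: Known $A$}

In the proofs we write $\Pi$ for $\Pi_*$.

\subsection{Proof of Theorem \ref{thm_main}: The sharp rate}\label{app_main}

The case $K=1$ is trivial, so let $K\ge2$. For $T\in\Delta_K$, define
\[
\Lambda(T)=e^{N\{L(T)-L(T_*)\}},\qquad
\varphi(T)=N\sum_{j=1}^p\left(\sqrt{(AT)_j}-\sqrt{\Pi_j}\right)^2,\qquad
\bar T=\frac{T+T_*}{2}.
\]
The likelihood ratio $\Lambda(T)$ is the product of $(AT)_j/\Pi_j$ over the $N$ independent words $j$ of the document.

\paragraph{Step 1: Bounds at a fixed point.}
Fix $T$ and put $Q=AT$. By the Cauchy--Schwarz inequality and $\sum_j(\sqrt{Q_j}+\sqrt{\Pi_j})^2\le4$,
\begin{equation}\label{l1}
\sqrt N\,\|A(T-T_*)\|_1\le2\sqrt{\varphi(T)}.
\end{equation}
By independence,
\begin{align*}
\EE\,\Lambda(T)^{1/2}&=\Big(\sum_j\sqrt{\Pi_jQ_j}\Big)^N=\Big(1-\frac{\varphi(T)}{2N}\Big)^N\le e^{-\varphi(T)/2},\\
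\EE\,\Lambda(\bar T)^{-1}&=\Big(\sum_{j\in\oJ}\frac{2\Pi_j^2}{\Pi_j+Q_j}\Big)^N\le\Big(1+\frac{\varphi(T)}{N}\Big)^N\le e^{\varphi(T)}.
\end{align*}
The second line uses, with $a=\Pi_j$ and $b=Q_j$,
\[
\frac{2a^2}{a+b}=\frac{3a-b}{2}+\frac{(a-b)^2}{2(a+b)}\le\frac{3a-b}{2}+(\sqrt a-\sqrt b)^2,
\]
whose right side is non-negative also when $a=0$ and sums to $1+\varphi(T)/N$ over $j\in[p]$. Consequently, the random functions
\[
F(T)=\Lambda(T)^{1/2}e^{\varphi(T)/6},\qquad G(T)=\Lambda(\bar T)^{-1}e^{-4\varphi(T)/3}
\]
satisfy
\begin{equation}\label{means}
\EE F(T)\le e^{-\varphi(T)/3},\qquad \EE G(T)\le e^{-\varphi(T)/3}.
\end{equation}

\paragraph{Step 2: A deterministic inequality.}
Take any $T,V\in\Delta_K$ and let $U=(T+\bar V)/2$. Concavity of $L$ gives $\Lambda(U)^2\ge\Lambda(T)\Lambda(\bar V)$. Moreover, $T-T_*=2(U-T_*)-(V-T_*)/2$, so (\ref{l1}) and the Cauchy--Schwarz inequality give
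\begin{equation}\label{triangle}
N\|A(T-T_*)\|_1^2\le\left(4\sqrt{\varphi(U)}+\sqrt{\varphi(V)}\right)^2\le9\{2\varphi(U)+\varphi(V)\}.
\end{equation}
With $Z(T)=\Lambda(T)\exp\{N\|A(T-T_*)\|_1^2/27\}$, these two facts yield
\[
F(U)^4G(V)=\frac{\Lambda(U)^2}{\Lambda(\bar V)}\,e^{\{2\varphi(U)+\varphi(V)\}/3}\,e^{-5\varphi(V)/3}\ge Z(T)\,e^{-5\varphi(V)/3}.
\]
Taking fifth roots and using the inequality of arithmetic and geometric means, we find
\begin{equation}\label{key}
Z(T)^{1/5}e^{-\varphi(V)/3}\le\tfrac45F(U)+\tfrac15G(V).
\end{equation}

\paragraph{Step 3: Integration.}
Integrate (\ref{key}) over $V\in\Delta_K$ with respect to $(K-1)$-dimensional volume. The map $V\mapsto U$ is a homothety of ratio $1/4$ that sends $\Delta_K$ into itself, and $F\ge0$. Hence, with $I=\int_{\Delta_K}e^{-\varphi/3}\in(0,\infty)$,
\[
Z(T)^{1/5}\,I\le\frac45\,4^{K-1}\int_{\Delta_K}F+\frac15\int_{\Delta_K}G.
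\]
The right side does not depend on $T$, and by (\ref{means}) its expectation is at most $4^{K-1}I$. Dividing by $I$ gives
\[
\EE\sup_{T\in\Delta_K}Z(T)^{1/5}\le4^{K-1}.
\]
By Markov's inequality, $\sup_T\log Z(T)\le5\{(K-1)\log4+t\}$ with probability at least $1-e^{-t}$. This is (\ref{uniform}). The bound for $\mle$ follows from $L(\mle)\ge L(T_*)$ and (\ref{cone}). For (\ref{rate}), take $t=K$ and note that $135(\log4+1)<18^2$. \qed

\subsection{Proof of Theorem \ref{thm_sparse}: Sparsity}

When $L(T)>-\infty$, write
\[
g_k(T)=\sum_{j\in J}\frac{X_jA_{jk}}{(AT)_j}
\]
for the partial derivatives of $L$. They satisfy $\sum_kT_kg_k(T)=1$. At $T_*$, the variable $g_k(T_*)$ is an average of $N$ i.i.d.\ terms with mean $m_k=\sum_{j\in\oJ}A_{jk}\le1$. The terms lie in $[0,\rho]$, and in $[0,\rho_c]$ if $k\notin S_*$.

Apply Theorem \ref{thm_main} to the $p\times s$ matrix $A_{\cdot S_*}$ and use (\ref{cone}). With probability at least $1-e^{-t}$, every maximizer $\wt T$ of $L$ over the face $\{T\in\Delta_K:\supp(T)\subseteq S_*\}$ satisfies
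\begin{equation}\label{face}
\|\wt T-T_*\|_1\le\kappa^{-1}r_s(t).
\end{equation}
On $\mathcal E_{\supp}$ the MLE is such a maximizer, which proves (a).

For (b) we use, as BBSW do, $\wt T$ as a witness. Optimality on the face gives $g_a(\wt T)\le1$ for all $a\in S_*$. Therefore, for $k\notin S_*$,
\[
g_k(\wt T)-g_k(T_*)=\sum_{j\in J}\frac{A_{jk}}{\Pi_j}\,\frac{X_j\,(AT_*-A\wt T)_j}{(A\wt T)_j}
\le\rho_c\sum_{a\in S_*}|\wt T_a-T_{*a}|\,g_a(\wt T)\le\rho_c\|\wt T-T_*\|_1.
\]
Since $m_k\le1-\gamma$, Lemma \ref{lem_bern} gives $g_k(T_*)\le1-\gamma+\sqrt{2\rho_cu/N}+\rho_cu/(3N)$ with probability at least $1-e^{-u}$. Combine these $K-s$ events with (\ref{face}) at $t=u$. By (\ref{incoh}), with probability at least $1-Ke^{-u}$ we have $g_k(\wt T)<1$ for all $k\notin S_*$. On this event, concavity shows that any $T\in\Delta_K$ with mass outside $S_*$ satisfies
\[
L(T)-L(\wt T)\le\sum_kT_kg_k(\wt T)-1<0,
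\]
so $T$ is not a maximizer. \qed

\subsection{Proof of Proposition \ref{prop_slow}: The logarithmic bound}

Let $v=\mle-T_*$ and $Q=A\mle$, and define $g$ and $m$ as in the previous proof. The derivative of $L$ at $\mle$ in the direction of $T_*$ is non-positive, that is, $\sum_{j\in J}X_j\Pi_j/Q_j\le1$. Also $m^\T v=\sum_{j\in\oJ}Q_j-1\le0$. Expanding the square, we get
\[
\sum_{j\in J}\frac{X_j}{\Pi_j}\frac{(Q_j-\Pi_j)^2}{Q_j}\le\sum_{j\in J}\frac{X_jQ_j}{\Pi_j}-1=g(T_*)^\T v\le\|g(T_*)-m\|_\infty\|v\|_1.
\]
By (\ref{counts}), with probability at least $1-p^{-1}$ we have $X_j\ge\Pi_j/2$ for all $j\in\uJ$. The Cauchy--Schwarz inequality and $\sum_jQ_j=1$ then bound the left side from below by
\[
\tfrac12\|A_{\uJ}v\|_1^2\ge\tfrac12\kappa^2(A_{\uJ},s)\|v\|_1^2.
\]
To finish, bound each $|g_k(T_*)-m_k|$ by Lemma \ref{lem_bern} with $b=\rho$ and $u=\log(K/\epsilon)$, and take a union bound. \qed

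\section{Proof of Theorem \ref{thm_unknown} in Section \ref{sec_unknown}: Unknown $A$}

We work on the intersection of (\ref{uniform}), (\ref{close}) and the upper bounds in (\ref{counts}). After replacing $\wh A$ by $\wh AP^\T$ and $\wh T$ by $P\wh T$, we may take $P$ to be the identity. Let $E=\wh A-A$ and $v=\wh T-T_*$. By (\ref{close}), $(\wh AT_*)_j\ge\Pi_j/2$ for $j\in\oJ$. For these $j$, put
\[
x_j=\frac{(Av)_j}{\Pi_j}\ge-1,\qquad y_j=\frac{(\wh Av)_j}{(\wh AT_*)_j}\ge-1,\qquad\text{so that}\qquad
y_j-x_j=\frac{(Ev)_j-x_j(ET_*)_j}{(\wh AT_*)_j}.
\]
Optimality of $\wh T$ and concavity give $\sum_{j\in J}X_j\log(1+y_j/2)\ge0$. The function $x\mapsto\log(1+x/2)$ is $1$-Lipschitz on $[-1,\infty)$, and $|x_j|\le\rho\|v\|_1$. Hence
\[
L(T_*)-L(T_*+v/2)=-\sum_{j\in J}X_j\log(1+x_j/2)\le\sum_{j\in J}X_j|y_j-x_j|\le2(1+\rho)\delta\|v\|_1,
\]
where $\delta=\max_k\sum_{j\in\oJ}X_j|E_{jk}|/\Pi_j$. Now apply (\ref{uniform}) at $T_*+v/2$. With (\ref{cone}) and $\rho\ge1$, this gives $\kappa^2\|v\|_1^2\le432\rho\delta\|v\|_1+4r_K^2(t)$, and so
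\[
\|v\|_1\le\frac{2r_K(t)}{\kappa}+\frac{432\rho\delta}{\kappa^2}.
\]
It remains to bound $\delta$. By (\ref{counts}), $X_j\le2\Pi_j$ for $j\in\uJ$, and $X_j\le2\Pi_j+2\log(p)/N$ for all $j$. Since $|E_{jk}|\le\Pi_j/2$ on $\oJ$, we conclude that $\delta\le2\|E_{\oJ}\|_{1,\infty}+|\oJ\setminus\uJ|\log(p)/N$. \qed

\section{A technical lemma}

The following form of Bernstein's inequality is a special case of \citet[Theorem 2.10]{BLM}. It is not used for Theorem \ref{thm_main}.

\begin{lemma}\label{lem_bern}
Let $\bar Y$ be the average of $N$ i.i.d.\ random variables with values in $[0,b]$ and mean $\mu$. For any $u>0$, each of $\bar Y-\mu$ and $\mu-\bar Y$ exceeds $\sqrt{2b\mu u/N}+bu/(3N)$ with probability at most $e^{-u}$.
\end{lemma}

Take $\bar Y=X_j$, $b=1$ and $u=2\log p$. By a union bound, for either choice of sign,
\begin{equation}\label{counts}
\pm(X_j-\Pi_j)\le2\sqrt{\frac{\Pi_j\log p}{N}}+\frac{2\log p}{3N}\le\min\left\{\varepsilon_j,\ \Pi_j+\frac{2\log p}{N}\right\}\qquad\text{for all }j\in[p]
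\end{equation}
with probability at least $1-p^{-1}$.

\end{document}
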